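\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\nto}{\nrightarrow}

\begin{document}

\title{Dense orders in Ehrenfeucht theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model theory, countable models, strict order property}
\subjclass{03C15, 03C45}

\begin{abstract}
Every almost $\omega$-categorical theory with finitely many, but more
than one, countable models interprets a dense linear order with an
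increasing sequence of definable cuts. A dense linear order was
previously known to exist when the number of models is three. In that
case we show that transitivity of isolation suffices. In particular,
a theory with three countable models and transitive isolation has the
strict order property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vaught \cite{Va61} proved that no complete countable theory has
exactly two countable models, and recorded Ehrenfeucht's example of a
theory with three: a dense linear order with an increasing sequence
of constants. The constants may be replaced by predicates for initial
segments, and colouring the order yields every larger finite number.
Theories with finitely many, but more than one, countable models are
now called \emph{Ehrenfeucht theories}. The standard examples are
built on dense orders or dense trees, and so is the recent finitely
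axiomatisable one \cite{Me26}. It is an old problem whether such an
order must always be present. Even the weaker conjecture that every
Ehrenfeucht theory has the strict order property is open
\cite[Conjecture 1]{PT25}.

The strict order property is known for Ehrenfeucht theories with few
links \cite{Pi80}, for those which are unions of $\omega$-categorical
theories \cite{Ts86} and for those with infinitely many constants
\cite{Ta06}; see also \cite{ST13}. These results provide partial
orders. The general results which provide a \emph{linear} order
assume that there are exactly three countable models. Under this
assumption, Ikeda, Pillay and Tsuboi \cite{IPT98} interpreted a dense
linear order in every almost $\omega$-categorical theory, and
Tanovi\'c \cite{Ta07} showed that a theory with infinitely many
constants interprets a variant of Ehrenfeucht's order or of
Peretyat'kin's tree. The number three is special, because every
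countable model which is not prime over a finite tuple is then
saturated. Nor can one freely name parameters, since this may produce
infinitely many models \cite{Wo78}.

In this article we solve the problem for almost $\omega$-categorical
theories: whatever the finite number of models, Ehrenfeucht's example
is interpretable over a finite set (Theorem \ref{T:main}). This
removes the restriction on the number of models from \cite{IPT98}, and
strengthens the conclusion of \cite{Pi80} to a dense linear order. For
three models, we obtain the same conclusion assuming only that
isolation is transitive (Theorem \ref{T:three}), which gives a further
case of the conjecture. We do not settle the conjecture for arbitrary
theories.

In place of saturation we use an isomorphism invariant, which records
the types of certain tuples bounding a model. As it takes only
finitely many values, some non-isolated type has a uniformly definable
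family of neighbourhoods closing in on it. Comparing these
neighbourhoods shows that isolation is a total preorder on a suitable
type. Obtaining an order from the asymmetry of isolation goes back to
\cite{Pi80,IPT98}, and our approximation of a type by elements of
isolated type is modelled on the use of constants in \cite{Ta06,Ta07}.

\section{Isolation and closure}

We fix a complete countable theory $T$ with infinite models and a
monster model $\C$. Tuples are finite and, unless otherwise stated,
non-empty. We identify a finite set with a tuple enumerating it. We
write $a\equiv b$ if $a$ and $b$ have the same type, and $T_A$ for the
theory obtained by naming $A$. The following is classical
\cite{Va61}.

\begin{fact}\label{F:small}
The type $\tp(ab/A)$ is isolated if and only if both $\tp(a/A)$ and
$\tp(b/Aa)$ are. If $T$ is not $\omega$-categorical, there is a
non-isolated type over every finite set.

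An Ehrenfeucht theory is \emph{small}: it has only countably many
types over each finite set. A small theory has a countable saturated
model. Over each finite set $A$, its isolated types are dense and it
has a prime model, which is countable and atomic over $A$.
\end{fact}

From now on $T$ is small.

\begin{definition}
Write $a\to b$ if $\tp(b/a)$ is isolated, and $a\leftrightarrow b$ if
$a\to b$ and $b\to a$. The tuple $b$ is \emph{principal} if $\tp(b)$
is isolated. \emph{Isolation is transitive} if $a\to b$ and $b\to c$
imply $a\to c$.

The \emph{closure} $\cl(X)$ of a non-empty set $X$ consists of all
elements $b$ such that $a\to b$ for some tuple $a$ from $X$. The set
$X$ is \emph{closed} if $X=\cl(X)$. A \emph{chain} is a family of
tuples $(y_t)$, indexed by a linear order, such that $y_u\to y_t$ if
and only if $t\leq u$.
\end{definition}

\begin{lemma}\label{L:closure}
Isolation is transitive if and only if $a\to b$ always implies
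$aa'\to b$. In this case:
\begin{enumerate}
\item If $a\to b$ and $a\to c$, then $a\to bc$.
\item The set $\cl(X)$ is a closed elementary substructure of $\C$
containing $X$. Each of its tuples has isolated type over some tuple
from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transitivity gives the condition, since $aa'\to a$. Conversely, assume
the condition and let $a\to b$. If either $b\to c$ or $a\to c$, then
$ab\to c$, so $a\to bc$ by Fact \ref{F:small}. This proves
transitivity and (1). Part (2) follows from these, using density of
isolated types and Tarski's test.
\end{proof}

In particular, if isolation is transitive and $X$ is countable, there
is a countable model $N$ with $X\subseteq N\subseteq\cl(X)$. We call
any such model a \emph{hull} of $X$.

\begin{definition}[\cite{IPT98}]
The theory $T$ is \emph{almost $\omega$-categorical} if
$p_1(x_1)\cup\dots\cup p_n(x_n)$ has only finitely many completions,
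for all $p_1,\dots,p_n$ in $S_1(\emptyset)$.
\end{definition}

The same then holds for complete types of tuples. Thus every type over
$\emptyset$ has only finitely many extensions to a given finite set
$A$, and $T_A$ is again almost $\omega$-categorical.

\begin{lemma}\label{L:almost}
Let $T$ be almost $\omega$-categorical.
\begin{enumerate}
\item If some formula in $\tp(b/a)$ implies $\tp(b)$, then $a\to b$.
\item Isolation is transitive, and $a\to b$ whenever $b$ is principal.
\item For all complete types $p(x)$ and $q(y)$ over $\emptyset$ there
is a formula $\theta_{p,q}(x,y)$ such that, for every $a\models p$,
\[\theta_{p,q}(a,\C)=\{b\models q : a\to b\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
A formula as in (1) belongs to only finitely many types over $a$, so
all of them are isolated. A formula isolating the type of $b$ over any
set implies $\tp(b)$, so (2) follows from (1) and Lemma
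\ref{L:closure}. For (3), take the disjunction of isolating formulae
for the finitely many isolated extensions of $q$ to $a$.
\end{proof}

\begin{remark}\label{R:links}
A theory has \emph{few links} (see \cite[Section 3.1]{PT25}) if, for
all complete types $p$ and $q$, there are only finitely many types
$\tp(ab)$ with $a\models p$, $b\models q$ and $a\nto b$. Such a theory
is almost $\omega$-categorical.
\end{remark}

\begin{proof}
Otherwise there are $a$ and conjugate tuples $b_n$ with pairwise
distinct types over $a$. Choose $c$ with $b_0\nto c$. A non-isolated
type has a non-isolated extension to any larger finite set, since
restriction of types is an open map. So there are $c_n$ with
$b_nc_n\equiv b_0c$ and $ab_n\nto c_n$. Then $a\nto b_nc_n$ for all
$n$, and the types $\tp(ab_nc_n)$ are distinct.
\end{proof}

We will need the following standard observation.

\begin{lemma}\label{L:Pi}
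If $T$ is an Ehrenfeucht theory, there is a finite set $\Pi$ of types
over $\emptyset$ such that for every tuple $c$ there is some $z$ with
$\tp(z)\in\Pi$ and $c\leftrightarrow z$.
\end{lemma}

\begin{proof}
Choose $c_1,\dots,c_n$ such that every model which is prime over a
tuple is isomorphic to the prime model over some $c_i$. Let $\Pi$
consist of their types. The prime model over $c$ then contains a
conjugate $z$ of some $c_i$ over which it is also atomic.
\end{proof}

\begin{definition}
The theory $T$ \emph{interprets Ehrenfeucht's example} if, for some
finite set $A$, there is an $A$-interpretable dense linear order
without endpoints which has an infinite strictly increasing sequence
of $A$-definable initial segments.
\end{definition}

\section{Chains and ladders}\label{S:ladders}

In Sections \ref{S:ladders} to \ref{S:order}, the theory $T$ is small
and almost $\omega$-categorical, but not $\omega$-categorical. We do
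not assume that it is an Ehrenfeucht theory unless we say so.

The space $S_1(\emptyset)$ is infinite, for otherwise all the spaces
$S_n(\emptyset)$ would be finite. Being countable and compact, it has
a point $p$ of Cantor--Bendixson rank $1$. We fix $p$, together with a
formula $U$ in $p$ such that
\[\text{every element of $U$ is principal or realises $p$.}\]

\begin{lemma}\label{L:approx}
Let $c$ be a tuple.
\begin{enumerate}
\item If the elements $d_k$ are principal and $\tp(d_k)$ converges to
$p$, then the limit of any convergent subsequence of $\tp(d_k/c)$ is a
non-isolated extension of $p$. In particular, there is $a\models p$
with $c\nto a$.
\item If $a\models p$ and $c\nto a$, there are principal elements
$d_k$ in $U$ such that $\tp(d_k/c)$ converges to $\tp(a/c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit in (1) extends $p$, whereas no term of the sequence does.
In (2), every formula of $\tp(a/c)$ has a solution in $U$ which does
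not realise $p$, by Lemma \ref{L:almost}(1). Such a solution is
principal.
\end{proof}

We first place an infinite chain within the closure of a single
realisation of $p$, over suitable parameters.

\begin{definition}
A \emph{ladder} consists of a tuple $b$, an element $a\models p$ and a
chain $(y_n)_{n\leq\omega+1}$ such that all the $y_n$ have the same
type, all contain $b$, and $ba\to y_{\omega+1}$.
\end{definition}

Note that $y_\omega\nto a$, for otherwise
$y_\omega\to ba\to y_{\omega+1}$.

\begin{prop}\label{P:ladder}
Suppose that there are a tuple $\bar a$ of realisations of $p$ and
tuples $z\equiv z'$ with $\bar a\to z\to z'$ and $z'\nto z$. Then there
is a ladder. This is the case if $T$ is an Ehrenfeucht theory.
\end{prop}

\begin{proof}
Let $\pi=\tp(z)$. Iterating an automorphism which maps $z$ to $z'$, we
obtain arbitrarily long finite chains in
$D=\{w\models\pi:\bar a\to w\}$. By Lemma \ref{L:almost}(3), both $D$
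and the relation $\to$ on $D$ are $\bar a$-definable. Ramsey's theorem
and compactness give an $\bar a$-indiscernible chain
$(z_t)_{t\in\Q}$ in $D$.

Say that the chain \emph{collapses} over a possibly empty subtuple $c$
of $\bar a$ if $cz_t\to z_u$ for some, equivalently all, $t<u$. It
collapses over $\bar a$, but not over the empty tuple. Hence there is
an initial segment $ca$ of $\bar a$, with last entry $a$, such that it
collapses over $ca$ but not over $c$. Set
\[b=cz_0\qquad\text{and}\qquad y_t=bz_t\quad\text{for }t>0.\]
The $y_t$ have the same type, by indiscernibility, and $ba\to y_t$,
since the chain collapses over $ca$. Let $0<t<u$. Clearly
$y_u\to y_t$. On the other hand, $y_t\to y_u$ would give
$cz_t\to y_t\to z_u$, contrary to the choice of $c$. So $(y_t)_{t>0}$
is a chain, and any subchain of order type $\omega+2$ yields a ladder.

Suppose now that $T$ is an Ehrenfeucht theory. By Lemma
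\ref{L:approx}(1), there are realisations $a_1,a_2,\dots$ of $p$ such
that the tuples $\bar a_n=(a_1,\dots,a_n)$ form a chain. Choose
$w_n\leftrightarrow\bar a_n$ as in Lemma \ref{L:Pi}, and $n<m$ with
$w_n\equiv w_m$. Then $\bar a=\bar a_m$, $z=w_m$ and $z'=w_n$ are as
required.
\end{proof}

\section{Bounds and funnels}\label{S:bounds}

Fix a ladder $b$, $a$, $(y_n)_{n\leq\omega+1}$. Let $\kappa$ be the
common type of the $y_n$ and set $\theta=\theta_{\tp(ba),\kappa}$.

\begin{definition}
A tuple $e$ of the same length as $ba$ \emph{bounds} a set $X$ if
$\theta(e,y)$ holds for every realisation $y$ of $\kappa$ in $X$.
\end{definition}

\begin{lemma}\label{L:bounds}
There are principal elements $d_k$ in $U$ such that every $bd_k$
bounds $\cl(y_\omega)$ and the types $\tau_k=\tp(bd_k)$ converge to
$\tp(ba)$.
\end{lemma}

\begin{proof}
The formula
\[\forall y\,\bigl(\theta_{\kappa,\kappa}(y_\omega,y)\Rightarrow
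\theta(bx,y)\bigr)\]
says that $bx$ bounds $\cl(y_\omega)$. It has its parameters in
$y_\omega$, and it holds of $a$ because $ba\to y_\omega$. Since
$y_\omega\nto a$, we may apply Lemma \ref{L:approx}(2).
\end{proof}

We keep the notation $d_k$ and $\tau_k$ for the rest of this section.
Our aim is to find realisations of the $\tau_k$ which bound all
realisations of one non-isolated type at once.

\begin{definition}
A \emph{funnel} over a finite set $E$ consists of a non-isolated type
$q(y)$ over $E$, a formula $\psi(x,y)$ over $E$, an extension $s$ of
$p$ to $E$ and principal elements $f_k$ in $U$ such that:
\begin{enumerate}
\item the types $\tp(f_k/E)$ converge to $s$,
\item $q(\C)\subseteq\psi(f_k,\C)$ for every $k$,
\item $\psi(x,\C)\subseteq q(\C)$ for every $x\models s$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:funnel}
Let $E$ be finite, let $b'$ be a tuple from $E$ and let $q$ be a
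non-isolated extension of $\kappa$ to $E$. Suppose that for infinitely
many $k$ there is an element $f_k$ with $b'f_k\models\tau_k$ and
$q(\C)\subseteq\theta(b'f_k,\C)$. Then there is a funnel over $E$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\tp(f_k/E)$ converges to some $s$.
If $x\models s$, then $b'x\equiv ba$, so $x\models p$ and
$\theta(b'x,\C)\subseteq\kappa(\C)$. Choose a formula $V(y)$ in $q$
which lies in none of the finitely many other extensions of $\kappa$
to $E$. Then $\psi(x,y)=\theta(b'x,y)\wedge V(y)$ is as required.
\end{proof}

\begin{prop}\label{P:funnel}
If $T$ is an Ehrenfeucht theory, there is a funnel.
\end{prop}

\begin{proof}
For a countable model $N$, set
\[\Sigma(N)=\{k<\omega:\text{some realisation of $\tau_k$ in $N$
bounds $N$}\}.\]
This set depends only on the isomorphism type of $N$, so there are
only finitely many such sets. Choose $m$ outside all the finite ones.
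Thus
\begin{equation}\label{E:m}
m\in\Sigma(N)\quad\Longrightarrow\quad\Sigma(N)\text{ is infinite.}
\end{equation}
Set $e=bd_m$. We will build a model which is bounded by $e$ and has as
few other bounds as possible.

Call a set $X$ \emph{admissible} if it is closed, contains $e$, is
bounded by $e$, and for every finite $F\subseteq X$ contains a
realisation $y$ of $\kappa$ with $F\nto y$. The set
$X_0=\cl(\bigcup_{n<\omega}y_n)$ is admissible. Indeed, it contains $b$
and the principal element $d_m$, and it lies in $\cl(y_\omega)$.
Moreover, each of its finite subsets lies in some $\cl(y_n)$, and
$y_n\nto y_{n+1}$.

Call a finite set \emph{good} if it contains $e$ and lies in an
admissible set. So $e$ is good. The following properties are immediate.
\begin{enumerate}
\item[(a)] Goodness is preserved by automorphisms fixing $e$.
\item[(b)] If $F$ is good, so is every finite subset of $\cl(F)$
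containing $e$.
\item[(c)] If $F$ is good, there is $y\models\kappa$ such that
$F\nto y$ and $Fy$ is good.
\end{enumerate}
Say that a good set $F$ \emph{forces} a tuple $e'$ from $F$ if
$\theta(e',y)$ holds for every $y\models\kappa$ such that $Fy$ is good.

By the usual bookkeeping, construct good sets
$e=F_0\subseteq F_1\subseteq\cdots$, with union $N$, such that each of
the following tasks is treated at some stage $n$ at which its
parameters lie in $F_n$.
\begin{itemize}
\item Given a consistent formula over $N$, add a solution from
$\cl(F_n)$. The result is good by (b).
\item Given a tuple $e'$ from $N$ of the same length as $e$, do nothing
if $F_n$ forces it. Otherwise add some $y\models\kappa$ such that
$F_ny$ is good and $\theta(e',y)$ fails.
\end{itemize}
Then $N$ is a countable model, and every tuple of $N$ which bounds $N$
is forced by some $F_n$. Since $e$ bounds every good set, it bounds
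$N$. Hence $\Sigma(N)$ is infinite by \eqref{E:m}.

For each $k$ in $\Sigma(N)$ we therefore have a good set $G_k$ which
forces a realisation $b_kf_k$ of $\tau_k$. It remains to remove the
dependence of $G_k$ and $b_k$ on $k$. Choose $z_k\leftrightarrow G_k$
as in Lemma \ref{L:Pi} and consider the tuple $E_k=ez_kb_k$. It has the
same closure as $G_k$. By (b), it is good, and
\begin{equation}\label{E:forced}
\theta(b_kf_k,y)\text{ holds whenever $y\models\kappa$ and $E_ky$ is
good.}
\end{equation}
Now $b_k\equiv b$ and $\tp(z_k)\in\Pi$. By almost
$\omega$-categoricity, infinitely many of the $E_k$ have the same type.
Let $E=ezb'$ be one of these. An automorphism mapping $E_k$ to $E$
fixes $e$. So, by (a), after moving $f_k$ we may assume that
\eqref{E:forced} holds with $E_k=E$ and $b_k=b'$ for infinitely many
$k$.

Choose $y$ for $E$ as in (c), and let $q=\tp(y/E)$. This type is not
isolated, and $Ey'$ is good for every $y'\models q$, by (a). Thus
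$q(\C)\subseteq\theta(b'f_k,\C)$ for infinitely many $k$, and Lemma
\ref{L:funnel} applies.
\end{proof}

\section{The linear order}\label{S:order}

A funnel says something about only one sequence of principal elements.
The next proof begins by finding a definable set in which all principal
elements behave in the same way.

\begin{prop}\label{P:order}
If there is a funnel, then $T$ interprets Ehrenfeucht's example.
\end{prop}

\begin{proof}
Let $q$, $\psi$, $s$ and $(f_k)$ form a funnel over $E$. For $x$ and
$x'$ in $U$, write $x\preceq x'$ if $\psi(x,\C)\supseteq\psi(x',\C)$,
and $x\prec x'$ if the inclusion is proper. The set
\[I=\{x\in U: q(\C)\subseteq\psi(x,\C)\}\]
is $E$-invariant, is closed downwards under $\preceq$, and contains all
the $f_k$. Since $q$ is not isolated, the set $q(\C)$ is not definable.
Hence
\begin{equation}\label{E:below}
x\prec x'\quad\text{whenever $x\in I$ and $x'\models s$.}
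\end{equation}
Fix $c\models s$, and set $A=Ec$ and $Y=\{x\in U:x\preceq c\}$. Note
that $I\subseteq Y$.

\begin{claim}
Every principal element of $Y$ lies in $I$.
\end{claim}

Let $d$ be such an element. By Lemma \ref{L:almost}(2), its type over
$E$ is isolated by a formula $\chi$. The formula
$\exists v\,(\chi(v)\wedge v\preceq x)$ is over $E$ and holds of $c$.
So it belongs to $s$, and therefore holds of some $f_k$. As $I$ is
closed downwards, it contains a solution of $\chi$. By invariance it
contains $d$, which proves the Claim.

Let $x\models s$. By the Claim and \eqref{E:below}, the $Ax$-definable
set $\{v\in Y:v\not\prec x\}$ contains no principal element. It is a
subset of $U$, so it consists of realisations of $p$. Lemma
\ref{L:almost}(1) now gives
\begin{equation}\label{E:total}
Ax\to x'\quad\text{whenever $x\models s$, $x'\in Y$ and
$x'\not\prec x$.}
\end{equation}

After passing to a subsequence, the types $\tp(f_k/A)$ converge to a
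type $r$. It extends $s$, contains $Y$, and is not isolated, by Lemma
\ref{L:approx}(1). Define a preorder on $r(\C)$ by
\[x\leq x'\quad\Longleftrightarrow\quad Ax\to x'.\]
Since $\prec$ is asymmetric, this preorder is total by
\eqref{E:total}. Let $L_0$ be the associated linear order. It has no
least element: given $x\models r$, a limit of a subsequence of
$\tp(f_k/Ax)$ is a non-isolated extension of $r$, and its realisations
lie strictly below $x$.

The group $\operatorname{Aut}(\C/A)$ acts transitively on $L_0$, so
there is no greatest element either. If some element of $L_0$ had an
immediate successor, then all would. For each $n$ there would then be
two realisations of $r$ with exactly $n$ classes strictly between them.
This gives infinitely many types of pairs in $r(\C)$ over $A$,
contradicting almost $\omega$-categoricity. So $L_0$ is dense.

It remains to replace $r$ by a formula. Lemma \ref{L:almost}(3),
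applied to $T_A$, gives a formula $\lambda(x,x')$ over $A$ with
\[\lambda(x,\C)=\{x'\models r:x\leq x'\}\quad\text{for all }
x\models r.\]
By compactness, $\lambda$ defines a total preorder, again denoted by
$\leq$, on some $A$-definable set $Y_1\supseteq r(\C)$. Observe that
$r(\C)$ is a final segment of $Y_1$. Hence, for every formula $Z$ in
$r$, the set
\[Z^+=\{x\in Y_1:\text{every $x'\in Y_1$ with $x\leq x'$ satisfies
}Z\}\]
is an $A$-definable final segment of $Y_1$ with
$r(\C)\subseteq Z^+\subseteq Z$.

By compactness again, there is $Z\subseteq Y_1$ in $r$ such that any
two inequivalent elements of $Z$ have an element of $Y_1$ strictly
between them. The linear order associated to $Z^+$ is therefore dense.
It has no greatest element, since $L_0$ is a final segment of it.
Remove its least element, if there is one, and call the result $L$.

Finally, $L_0$ is the intersection of a decreasing sequence of
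$A$-definable final segments of $L$. This sequence does not stabilise,
because $r$ is not isolated. The complements provide the required
initial segments.
\end{proof}

Propositions \ref{P:ladder}, \ref{P:funnel} and \ref{P:order}, together
with Remark \ref{R:links}, give our main result.

\begin{theorem}\label{T:main}
Every almost $\omega$-categorical Ehrenfeucht theory interprets
Ehrenfeucht's example. In particular, so does every Ehrenfeucht theory
with few links.
\end{theorem}

\begin{remark}
The type $p$ was an arbitrary $1$-type of Cantor--Bendixson rank $1$.
The proof thus finds the order on a quotient of a definable subset of
any given neighbourhood of any such type.
\end{remark}

\section{Three models}

In this section $T$ has exactly three countable models and isolation is
transitive. We no longer assume almost $\omega$-categoricity. We will
recover it after naming a finite set $F$. Theorem \ref{T:main} cannot
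be applied directly to $T_F$, as we have no bound on its number of
countable models, but the ladder and the funnel can still be
constructed.

\begin{lemma}\label{L:three}
\leavevmode
\begin{enumerate}
\item There are tuples $w'\equiv w$ with $w'\to w$ and $w\nto w'$.
\item If $(w_n)_{n<\omega}$ is a chain, every hull of $\bigcup_n w_n$ is
saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime model over a non-principal tuple is neither atomic nor
saturated. So all such models are isomorphic, and every non-saturated
countable model is atomic over one of its tuples.

For (1), take a non-principal $w$ and some $c$ with $w\nto c$. The prime
models over $w$ and over $wc$ are isomorphic, so there is $w'\equiv w$
with $w'\leftrightarrow wc$. For (2), let $c$ be a tuple from the hull.
Then $w_n\to c$ for some $n$, so $c\nto w_{n+1}$ and the hull is not
atomic over $c$.
\end{proof}

The next lemma is an application of Birkhoff's recurrence argument.

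\begin{lemma}\label{L:recurrence}
For every tuple $e$, there is a chain $(w_n)_{n<\omega}$ whose terms all
have the same type over $e$.
\end{lemma}

\begin{proof}
Take $w$ and $w'$ as in Lemma \ref{L:three}(1). Let $\Omega$ be the
space of types over $e$ of sequences $(w_j)_{j\in\Z}$ with
$w_jw_{j+1}\equiv ww'$ for all $j$. Each such sequence is a chain. The
space $\Omega$ is non-empty and compact, and the shift acts on it as a
homeomorphism. Let $\Omega_0$ be a minimal non-empty closed invariant
subset.

There are only countably many possibilities for $\tp(w_0/e)$, and each
defines a closed set. By Baire's theorem, $\tp(w_0/e)$ is constant on
some non-empty open subset $O$ of $\Omega_0$. By minimality the shifts
of $O$ cover $\Omega_0$, so finitely many of them do. Hence every orbit
in $\Omega_0$ visits $O$ at infinitely many positive times. The terms
with these indices form the desired chain.
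\end{proof}

\begin{lemma}\label{L:universal}
There is a tuple $z$ such that $\cl(z)$ contains a countable saturated
model.
\end{lemma}

\begin{proof}
Suppose not. We first show that every tuple $e$ extends to a tuple
$e^*$ such that all types over $e$ are realised in $\cl(e^*)$.

Take $(w_n)$ as in Lemma \ref{L:recurrence}. By Lemma \ref{L:three}(2)
and our assumption, no $\cl(ew_n)$ contains the whole chain. After
passing to a subsequence, $(ew_n)$ is therefore a chain, so its hulls
are saturated. Thus every type over $e$ is realised in some
$\cl(ew_n)$. Since $w_n$ and $w_0$ are conjugate over $e$, we may set
$e^*=ew_0$.

Now let $s_0,s_1,\dots$ enumerate a countable saturated model, and set
$\sigma_k=(s_0,\dots,s_k)$. If $w\to\sigma_k$, let $\Tr(w,k)$ be the
tree of all finite sequences $c$ from $\cl(w)$, including the empty
one, such that $\sigma_kc\equiv\sigma_{k+|c|}$. By assumption, none of
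these trees has an infinite branch. Let $\alpha_k$ be the ordinal rank
of $\Tr(\sigma_k^*,k)$.

The type of $\sigma_{k+1}^*$ over $\sigma_k$ is realised in
$\cl(\sigma_k^*)$, so $\Tr(\sigma_{k+1}^*,k)$ embeds into
$\Tr(\sigma_k^*,k)$. The part of $\Tr(\sigma_{k+1}^*,k)$ above the node
$(s_{k+1})$ is a copy of $\Tr(\sigma_{k+1}^*,k+1)$. Hence
$\alpha_k>\alpha_{k+1}$ for every $k$, which is absurd.
\end{proof}

Fix such a tuple $z$ and a countable saturated model
$S\subseteq\cl(z)$. Let $\sigma_0,\sigma_1,\dots$ be the initial
segments of an enumeration of $S$.

\begin{prop}\label{P:almost}
There is a finite set $F\subseteq S$ such that $T_F$ is almost
$\omega$-categorical.
\end{prop}

\begin{proof}
Let $W$ be the set of all types $\tp(z'/S)$ with $z'\equiv z$ and
$S\subseteq\cl(z')$.

\begin{claim}
There are $t$ in $W$ and $k<\omega$ such that, for every $m$, the
members of $W$ extending $t|\sigma_k$ have only finitely many
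restrictions to $\sigma_m$.
\end{claim}

List as $t_0,t_1,\dots$ the types over $z$ of tuples of the same length
as $z$. For any $z'\models t_i$, all extensions of the isolated type
$\tp(\sigma_m/z)$ to $zz'$ are isolated, by Lemma \ref{L:closure}. By
compactness there are only finitely many of them. Equivalently, $t_i$
has only finitely many extensions to $z\sigma_m$. In particular, it is
consistent with only finitely many types over $\sigma_m$.

If the Claim fails, we can therefore choose inductively $u_i$ in $W$
and $k_0<k_1<\cdots$ such that $u_{i+1}|\sigma_{k_{i+1}}$ extends
$u_i|\sigma_{k_i}$ and is inconsistent with $t_i$. A realisation of the
union of these restrictions realises no $t_i$. This contradiction
proves the Claim.

Set $F=\sigma_k$ and let $z'\models t$. Consider a $1$-type $q$ over $F$
and fix a realisation $c$ in $S$. Any other realisation $c'$ in $S$ is
mapped to $c$ by an automorphism of $S$ over $F$, which extends to an
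automorphism $g$ of $\C$. Then $\tp(gz'/S)$ belongs to $W$ and extends
$t|F$, and
\[(F,c',z')\equiv(F,c,gz').\]
By the Claim, the elements of $q(S)$ realise only finitely many types
over $Fz'$. All these types are isolated. So $q(S)$ lies in an
$Fz'$-definable set $X_q\subseteq\cl(Fz')$.

Given $q_1,\dots,q_n$ in $S_1(F)$, every tuple in
$X_{q_1}\times\dots\times X_{q_n}$ has isolated type over $Fz'$, by
Lemma \ref{L:closure}(1). By compactness, only finitely many types
occur in this product. Since $S$ realises every completion of
$q_1(x_1)\cup\dots\cup q_n(x_n)$ over $F$, there are only finitely many
completions.
\end{proof}

\begin{theorem}\label{T:three}
A complete countable theory with exactly three countable models and
transitive isolation interprets Ehrenfeucht's example. In particular,
it has the strict order property.
\end{theorem}

\begin{proof}
Take $F\subseteq S\subseteq\cl(z)$ as above and work in $T_F$, so that
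types, arrows and closures are now taken over $F$. This theory is small
and almost $\omega$-categorical, but not $\omega$-categorical. Hence
Sections \ref{S:ladders} to \ref{S:order} apply to it, and we choose $p$
and $U$ accordingly. Lemma \ref{L:three}(2) remains true in $T_F$: add
$F$ to each term of the chain.

By Lemma \ref{L:approx}(1), there are realisations $a_1,a_2,\dots$ of $p$
whose initial segments form a chain. A hull of this chain is saturated,
so it realises $\tp(z)$. Applying an automorphism, we find a tuple
$\bar a$ of realisations of $p$ with $\bar a\to z$. Choose $z'\equiv z$
in $S$. Then $z\to z'$. Moreover $z'\nto z$, for otherwise the saturated
model $S$ would be atomic over its tuple $z'$. Proposition
\ref{P:ladder} now provides a ladder $b$, $a$,
$(y_n)_{n\leq\omega+1}$.

Take $d_k$ as in Lemma \ref{L:bounds}. These elements are principal, so
we can choose a hull $N$ of $\bigcup_{n<\omega}y_n$ containing all of
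them. Each $bd_k$ bounds $N$, since $N\subseteq\cl(y_\omega)$. But $N$
is saturated and contains $bd_k$, so
\[\kappa(\C)\subseteq\theta(bd_k,\C)\quad\text{for every }k.\]
The type $q=\tp(y_1/b)$ is not isolated, because $y_0$ contains $b$ and
$y_0\nto y_1$. Lemma \ref{L:funnel} gives a funnel over $b$. By
Proposition \ref{P:order}, the theory $T_F$ interprets Ehrenfeucht's
example, and hence so does $T$.
\end{proof}

\end{document}
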